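\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Disp}{\mathsf{Disp}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\addr}{\mathsf{addr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Local Decision Trees up to the Nechiporuk Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\ell$-local decision tree may query any Boolean function of $\ell$ input bits. It is oblivious if the query depends only on the level. Golovnev and Gurumukhani proved that a sumset disperser on $n$ bits needs oblivious depth $n-o(n)$ when $\ell=o(\sqrt{n/\log n})$. We extend this to all $\ell=o(n/\log n)$, which raises the depth overhead from $\sqrt{n/\log n}$ to $n/\log n$. Any asymptotically larger overhead for an explicit Boolean function would improve Nechiporuk's lower bound on formula size.

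We then prove that the new range is optimal for sumset dispersers. For $k\ge 8\log n$ and $\ell\ge n^{0.95}$, the least oblivious depth of a sumset disperser for min-entropy $k$ is $n\cdot 2^{-\Theta(\min\{k\ell/n,\,\log n\})}$. If $\ell$ output bits are allowed, we obtain depth $n-o(n)$ for every $\ell=o(n)$.

Finally, for non-oblivious trees, we prove an explicit lower bound of $\Omega((n/\ell)\log^2\ell)$, which also holds on average. The previous bound, due to Li and Zhong, was $\Omega((n/\ell)\log\ell)$.
\end{abstract}

\section{Introduction}

Many questions in circuit complexity come down to showing that an explicit function cannot be recovered from a few bits, each of which sees only a small part of the input. Local decision trees make this task precise. Golovnev and Gurumukhani~\cite{GG26} showed that strong enough lower bounds for them would give super-linear lower bounds for series-parallel circuits and for circuits of logarithmic depth, through the reductions of Valiant~\cite{V77}.

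In an \emph{$\ell$-local decision tree}, every internal node evaluates a Boolean function of at most $\ell$ of the $n$ input bits and branches on the answer. The tree is \emph{oblivious} if all nodes of a level evaluate the same function. Thus an oblivious tree of depth $d$ computes $h(L(x))$, where each of the $d$ output bits of $L$ is $\ell$-local and $h$ is unrestricted. Depth $n$ always suffices. We ask how large $\ell$ can be while an explicit function still requires almost this much.

\subsection{Prior and related work}

A function that depends on all of its variables needs oblivious depth at least $n/\ell$. Lower bounds at different localities are compared through the following ratio.

\begin{definition}[Depth overhead \cite{LRT22,GG26}]
The oblivious \emph{depth overhead} of $f$ is $\max_{1\le\ell\le n} d_\ell(f)\cdot\ell/n$, where $d_\ell(f)$ is the least depth of an oblivious $\ell$-local decision tree for $f$.
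\end{definition}

\paragraph{Oblivious trees.}
Hrube\v{s} and Rao~\cite{HR15} used Nechiporuk's method~\cite{N66} to prove a bound of $n^{c\gamma}$, with $c\approx0.15$, at locality $(1-\gamma)n$. Lecomte, Ramakrishnan and Tan~\cite{LRT22} obtained overhead $\Omega(\log n)$ for Majority. The work closest to ours is~\cite{GG26}. Its main theorem states that the sumset disperser of Li~\cite{L23} needs depth
\[
\frac{n^2}{n+O(\ell^2\log n)}\;.
\]
This is $n-o(n)$ for $\ell=o(\sqrt{n/\log n})$ and gives overhead $\Omega(\sqrt{n/\log n})$. For functions with $\ell\cdot\poly(\log n)$ output bits, the same paper proves depth $n-o(n)$ when $\ell\le n/\poly(\log n)$.

\paragraph{Non-oblivious trees.}
Li and Zhong~\cite{LZ26a} proved that sumset extractors need depth $\Omega((n/\ell)\log\ell)$ for growing $\ell\le n^{1-\Omega(1)}$. They also obtained correlation $2^{-\Omega(n/\sqrt\ell)}$ against trees of depth $c(n/\ell)\log\ell/\log\log\ell$, for growing $\ell\le cn/\log n$ and a small constant $c>0$. Earlier, Hrube\v{s} and Rao~\cite{HR15} used multiparty communication to prove an $\Omega(\log^2 n)$ bound for circuits with arbitrary gates of fan-in $2n/3$. In that model the variables read by each gate are fixed in advance.

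\subsection{Our results}

\paragraph{Single-output oblivious trees.}
For the hard function of~\cite{GG26}, we replace the loss $\ell^2\log n$ by $\ell\log n$.

\begin{maintheorem}\label{thm:single}
There are a polynomial-time computable function $\Disp\colon\zo^n\to\zo$ and a constant $C$ such that, for every $\ell\le n$, every oblivious $\ell$-local decision tree for $\Disp$ has depth at least
\[
\frac{n-C\log n}{(1+\ell/n)^{C\log n}}\;\ge\; n-2C\ell\log n\;.
\]
The depth is therefore $n-o(n)$ for all $\ell=o(n/\log n)$, and the depth overhead is $\Omega(n/\log n)$.
\end{maintheorem}

\paragraph{Optimality for sumset dispersers.}
One would like Theorem~\ref{thm:single} to give depth $n-o(n)$ for all $\ell=o(n)$. For sumset dispersers in general, this is false. Let $D(n,k,\ell)$ be the least depth of an oblivious $\ell$-local decision tree that computes some $(n,k)$ sumset disperser (Definition~\ref{def:disp}).

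\begin{maintheorem}\label{thm:tight}
For $8\log n\le k\le n$ and $n^{0.95}\le\ell\le n$,
\[
D(n,k,\ell)=n\cdot 2^{-\Theta(\min\{k\ell/n,\ \log n\})}\;.
\]
In particular, if $8\log n\le k=O(\log n)$, then $D(n,k,\ell)=n-o(n)$ if and only if $\ell=o(n/\log n)$.
\end{maintheorem}

The dispersers of small depth are obtained by a probabilistic argument. We do not settle whether some other explicit Boolean function needs depth $n-o(n)$ for all $\ell=o(n)$. Section~\ref{sec:formula} shows that even overhead $\omega(n/\log n)$ would beat Nechiporuk's formula lower bound from 1966.

\paragraph{Multi-output oblivious trees.}
With more output bits we do reach all $\ell=o(n)$.

\begin{maintheorem}\label{thm:multi}
For $1\le t\le\lceil\log n\rceil$ there is a polynomial-time computable function $\Sel_t\colon\zo^n\to\zo^{\lceil n/2^t\rceil}$ such that every oblivious $\ell$-local decision tree for $\Sel_t$ has depth at least
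\[
(n-t)\Bigl(1+\frac{\ell}{n-t}\Bigr)^{-t}\;.
\]
In particular:
\begin{enumerate}
\item for every $\ell=o(n)$, an explicit function with at most $\ell$ output bits needs depth $n-o(n)$;
\item an explicit function with one output bit needs depth $\Omega(n^{1-\log(1+\ell/n)})$ for all $\ell\le n$.
\end{enumerate}
\end{maintheorem}

The first item removes the polylogarithmic factors of~\cite{GG26} from both the locality and the output length. At $\ell=(1-\gamma)n$, the second item gives $\Omega(n^{0.72\gamma})$, which improves the exponent of~\cite{HR15}.

\paragraph{Non-oblivious trees.}
Our last result drops obliviousness. It gains a factor of $\log\ell$ over~\cite{LZ26a} in the worst case, and a factor of $\log\ell\log\log\ell$ for exponentially small correlation.

\begin{maintheorem}\label{thm:adaptive}
There are a polynomial-time computable function $\Inv\colon\zo^n\to\zo$ and a constant $\ell_0$ with the following property. For $\ell_0\le\ell\le n/2$, every $\ell$-local decision tree $T$ of depth at most $\frac{n}{256\,\ell}\log^2\ell$ satisfies
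\[
\Bigl|\E_{x}(-1)^{\Inv(x)+T(x)}\Bigr|\le 2^{-n/\sqrt\ell}\;.
\]
\end{maintheorem}

\subsection{Proof overview}

\subsubsection{Lower bounds for oblivious trees}
The argument of~\cite{GG26} picks a set $I$ of $O(\log n)$ variables and fixes every other variable that shares a query with $I$. This costs about $\ell^2|I|$ variables. We fix no variables and record answers instead. A query that reads $j$ variables of $I$ is described on a whole $I$-subcube by $2^j$ bits, and for random $I$ the mean of $2^j$ is at most $(1+\ell/n)^{|I|}$. If the total is noticeably less than $n$, then many subcubes carry the same table of answers, and together they form a sumset.

This is Nechiporuk's subfunction count~\cite{N66}, which Hrube\v{s} and Rao~\cite{HR15} had already brought to this model. Our contribution in this step is to evaluate the count accurately and to read it as a statement about sumsets. Theorem~\ref{thm:multi} applies the same count to a variant of Andreev's function~\cite{A87}.

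\subsubsection{A sumset disperser of small depth}
The upper bound in Theorem~\ref{thm:tight} is the longest argument. We build a short local map $L$ such that every large sumset contains a sumset $A'+B'$, with $|A'|=|B'|=5n$, on which $L$ takes more than $12n^2$ values. There are at most $2^{10n^2}$ such pairs, so a random $h$ makes $h\circ L$ a disperser. Union bounds of this kind also appear in the study of random functions on sumsets~\cite{M16,CL22}.

The map $L$ has three parts. The first is a short linear syndrome $\sigma$. After passing to subsets, $\sigma$ is injective or constant on each of $A$ and $B$. If it is injective on both, then $\sigma$ alone takes enough values. If it is injective on $A$ only, we use polynomial fingerprints whose evaluation points are determined by $\sigma$. They separate the elements of $B$ for all but a few $a\in A$. If $\sigma$ is constant on both sets, then distinct points of $A+B$ are far apart, and $n^{0.9}$ random local functions separate most of them.

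\subsubsection{Non-oblivious trees}
We treat each leaf separately. The queries on its path can be split into $O(\log\ell)$ groups, with a small leading constant, so that each group ignores $n/\ell^{1/7}$ variables. One application of Cauchy--Schwarz per group then removes all the queries, as in the multiparty lower bounds of Babai, Nisan and Szegedy~\cite{BNS92}. What remains is a higher derivative of the hard function, which we bound by Kloosterman sums.

\paragraph{Organization.}
Section~\ref{sec:formula} relates depth overhead to formula size, and Section~\ref{sec:prelim} collects notation and cited results. Theorems~\ref{thm:single}--\ref{thm:adaptive} are proved in Sections~\ref{sec:single}--\ref{sec:adaptive}, in that order. Section~\ref{sec:open} lists open problems.

\section{Connection to formula size}\label{sec:formula}

The following standard decomposition explains why $n/\log n$ is a barrier.

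\begin{claim}\label{claim:formula}
If $f\colon\zo^n\to\zo$ has a formula with $s$ leaves over arbitrary binary gates, then its oblivious depth overhead is at most $\max\{1,14s/n\}$.
\end{claim}

\begin{proof}
We have $d_1(f)\le n$, and $d_\ell(f)\le1$ when $s\le\ell$. So it suffices to show $d_\ell(f)\le14s/\ell$ for $2\le\ell<s$.

Call a node heavy if more than $\ell/2$ leaves lie below it, and light otherwise. Let $J<2s/\ell$ be the number of heavy nodes with no heavy child. Each of them has at most $\ell$ leaves below it, so one query gives its value. Fewer than $J$ nodes have two heavy children. Hence the nodes with exactly one heavy child form fewer than $2J$ maximal paths.

Cut each path into segments so that the light children of a segment contain at most $\ell$ leaves in total, and more than $\ell/2$ unless the segment is the last one of its path. This gives at most $2s/\ell+2J\le6s/\ell$ segments. A segment maps the value of the heavy node below it to the value of its top node, and two $\ell$-local queries specify this map. The at most $14s/\ell$ answers determine all heavy nodes, including the root.
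\end{proof}

An explicit Boolean function of overhead $\omega(n/\log n)$ would thus need formulas of size $\omega(n^2/\log n)$ over the full binary basis. To our knowledge, no explicit bound larger than Nechiporuk's $\Omega(n^2/\log n)$ is known.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $n$ is always sufficiently large. We identify $\zo^n$ with $\F_2^n$. For $I\subseteq[n]$, let $V_I$ be the subspace of vectors that vanish outside $I$. The \emph{support} of an $\ell$-local function is a set of at most $\ell$ coordinates that determines its value. A map is $\ell$-local if each of its output bits is.

\subsection{Sumset dispersers}

\begin{definition}\label{def:disp}
A function $f\colon\zo^n\to\zo$ is an \emph{$(n,k)$ sumset disperser} if it is non-constant on $A+B=\{a+b: a\in A,\ b\in B\}$ whenever $|A|,|B|\ge2^k$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.7]{L23}}]\label{thm:li}
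There is a constant $C_0$ such that a polynomial-time computable $(n,k)$ sumset disperser exists for every $k\ge C_0\log n$.
\end{theorem}

\begin{claim}\label{claim:greedy}
If $A,B$ are subsets of an $\F_2$-vector space with $|A|,|B|\ge K^3$, then there are $K$-element subsets $A'\subseteq A$ and $B'\subseteq B$ with $|A'+B'|=K^2$.
\end{claim}

\begin{proof}
Choose $B'$ arbitrarily and build $A'$ one element at a time. A new element must avoid the current set $A'+B'+B'$, which has fewer than $K^3$ elements.
\end{proof}

\subsection{Kloosterman sums}

Let $\Tr\colon\F_{2^n}\to\F_2$ be the trace, and let $\psi(y)=(-1)^{\Tr(y)}$.

\begin{theorem}[Weil's bound; see {\cite[Theorem~5.45]{LN97}}]\label{thm:weil}
For all $c,\beta\in\F_{2^n}$ with $c\ne0$, we have $\bigl|\sum_{y\ne0}\psi(c/y+\beta y)\bigr|\le2\cdot2^{n/2}$.
\end{theorem}

\section{Single-output oblivious local decision trees}\label{sec:single}

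Theorem~\ref{thm:single} is a consequence of the following bound, which holds for every sumset disperser.

\begin{theorem}[Technical version of Theorem~\ref{thm:single}]\label{thm:single-tech}
Let $1\le k<n$ be an integer. Every oblivious $\ell$-local decision tree for an $(n,k)$ sumset disperser has depth greater than $(n-k)(1+\ell/n)^{-(k+1)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Take the disperser of Theorem~\ref{thm:li} with $k=\lceil C_0\log n\rceil$, choose $C$ so that $k+1\le C\log n$, and apply Theorem~\ref{thm:single-tech}. The displayed inequality in Theorem~\ref{thm:single} follows from $(1+u)^{-c}\ge1-cu$. At $\ell=\lfloor n/(4C\log n)\rfloor$ the depth is at least $n/2$, which gives the claimed overhead.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single-tech}}

For a function $F$ on $\zo^n$ and a set $I\subseteq[n]$, the \emph{$I$-table of $F$ at $x$} is the list $(F(x+u))_{u\in V_I}$.

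\begin{lemma}[Counting tables]\label{lem:tables}
Let $L\colon\zo^n\to\zo^d$ have output bits with supports $E_1,\dots,E_d$. As $x$ varies, $L$ has at most $2^{S}$ different $I$-tables, where $S=\sum_{i=1}^d2^{|E_i\cap I|}$. The same bound holds for $h\circ L$, for every $h$.
\end{lemma}

\begin{proof}
For fixed $x$, the bit $L_i(x+u)$ depends on $u\in V_I$ only through the coordinates in $E_i\cap I$. So $2^{|E_i\cap I|}$ bits specify the table of $L_i$. The table of $L$ determines the table of $h\circ L$.
\end{proof}

\begin{lemma}[Sumset structure]\label{lem:sumset}
For every $\ell$-local map $L\colon\zo^n\to\zo^d$ and every integer $0\le\alpha\le n$, there are sets $A,B\subseteq\zo^n$ with
\[
|A|=2^\alpha,\qquad |B|\ge2^{\,n-d(1+\ell/n)^\alpha}\;,
\]
such that $L(a+b)=L(a)$ for all $a\in A$ and $b\in B$.
\end{lemma}

\begin{proof}
Let $I$ be a uniformly random $\alpha$-subset of $[n]$, and let $|E|\le\ell$. The number $2^{|E\cap I|}$ counts the subsets of $I$ that lie in $E$. A random $j$-subset of $[n]$ lies in $E$ with probability at most $(\ell/n)^j$. Therefore
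\[
\E_I 2^{|E\cap I|}\le\sum_{j=0}^\alpha\binom{\alpha}{j}(\ell/n)^j=(1+\ell/n)^\alpha\;.
\]
So we can fix $I$ for which the quantity $S$ of Lemma~\ref{lem:tables} is at most $d(1+\ell/n)^\alpha$. Some set $X$ of at least $2^{n-S}$ inputs then shares one $I$-table.

Pick $x_0\in X$, and put $A=x_0+V_I$ and $B=x_0+X$. For $a=x_0+u\in A$ and $b=x_0+x\in B$, we get $L(a+b)=L(x+u)=L(x_0+u)=L(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single-tech}]
Suppose that the disperser equals $h\circ L$, where $L$ is $\ell$-local with $d$ output bits and $d(1+\ell/n)^{k+1}\le n-k$. Lemma~\ref{lem:sumset} with $\alpha=k+1$ gives $|A|=2^{k+1}$ and $|B|\ge2^k$. The function $h\circ L$ is constant on some $A_0\subseteq A$ of size $2^k$. Since $L(a+b)=L(a)$, it is also constant on $A_0+B$. This contradicts Definition~\ref{def:disp}.
\end{proof}

\section{Construction of a sumset disperser of small depth}\label{sec:construction}

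We now show that Theorem~\ref{thm:single-tech} has the right form.

\begin{theorem}[Technical version of Theorem~\ref{thm:tight}]\label{thm:upper}
Let $n^{0.95}\le\ell\le n$ and $k=7\log n+\kappa$ with $\kappa\ge0$. Some $(n,k)$ sumset disperser has an oblivious $\ell$-local decision tree of depth at most
\[
n\cdot2^{-\kappa\ell/(4n)}+2n^{0.9}\;.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Write $D=D(n,k,\ell)$ and $\mu=\min\{k\ell/n,\log n\}$. Note that $n^{-0.05}\le\mu\le\log n$. We show that $2^{-5\mu}\le D/n\le2^{-\mu/64}$.

If $\mu=\log n$, the lower bound follows from $D\ge1$. Otherwise $k\le(n/\ell)\log n\le n/2$, and Theorem~\ref{thm:single-tech} gives
\[
D/n\ge(1-k/n)(1+\ell/n)^{-2k}\ge4^{-k/n}e^{-2k\ell/n}\ge2^{-5\mu}\;.
\]

For the upper bound, $k\ge8\log n$ implies $\kappa\ge k/8$. So Theorem~\ref{thm:upper} gives $D/n\le2^{-\mu/32}+2n^{-0.1}$. This is at most $2^{-\mu/64}$, because
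\[
2^{-\mu/64}-2^{-\mu/32}=2^{-\mu/64}\bigl(1-2^{-\mu/64}\bigr)=\Omega\bigl(n^{-1/64}\cdot n^{-0.05}\bigr)\;.
\]

Finally, let $k=\Theta(\log n)$. If $\ell=o(n/\log n)$, then $D=n-o(n)$ by Theorem~\ref{thm:single-tech}. If $\ell=\Omega(n/\log n)$ for infinitely many $n$, then $\mu=\Omega(1)$ and $D\le(1-\Omega(1))n$ for those $n$.
\end{proof}

\subsection{The three local maps}

Set
\[
K=5n,\quad b=\Bigl\lceil\frac{n}{\lfloor\ell/2\rfloor}\Bigr\rceil,\quad n'=\lceil n/b\rceil,\quad w=\lceil3(n/\ell)\ln n\rceil,\quad s=\lceil w\log n\rceil\;.
\]
Then $n'\le\ell/2$, $b\le4n/\ell=O(n^{0.05})$ and $w=O(n^{0.05}\log n)$. Split the input $x$ into blocks $x^{(1)},\dots,x^{(b)}\in\zo^{n'}$, padding with zeros.

\paragraph{The syndrome.}
Fewer than $n^w\le2^s$ nonzero vectors of $\zo^{n'}$ have weight less than $w$. So with positive probability a random linear map $\sigma_0\colon\zo^{n'}\to\zo^s$ has none of them in its kernel. Fix such a map and let
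\[
\sigma(x)=\bigl(\sigma_0(x^{(1)}),\dots,\sigma_0(x^{(b)})\bigr)\;.
\]
The map $\sigma$ is linear and $\ell$-local. Two distinct inputs with the same value of $\sigma$ differ in at least $w$ coordinates.

\paragraph{The fingerprints.}
Let
\[
m=\max\bigl\{\lceil(n'/b)\,2^{-\kappa/b}\rceil,\ s+\lceil\log b\rceil\bigr\}\;,
\]
and fix an injection $\xi\colon[b]\times\zo^s\to\F_{2^m}$. Cut a string $y\in\zo^{n'}$ into $\lceil n'/m\rceil$ field elements and use them as the coefficients of a polynomial $P_y\in\F_{2^m}[X]$. The degree of $P_y$ is less than $n'/m$, and the map $y\mapsto P_y$ is $\F_2$-linear and injective. Define $\Phi=(\Phi_{ij})_{i,j\in[b]}$ by
\[
\Phi_{ij}(x)=P_{x^{(j)}}\bigl(\xi(i,\sigma_0(x^{(i)}))\bigr)\;.
\]
Each $\Phi_{ij}$ reads at most two blocks, so $\Phi$ is an $\ell$-local map with $b^2m$ output bits.

\begin{lemma}[Fingerprints fail on few syndromes]\label{lem:finger}
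If $v\ne0$ and $\sigma(v)=0$, then the set $\{\sigma(x):\Phi(x)=\Phi(x+v)\}$ has at most $2^\kappa$ elements.
\end{lemma}

\begin{proof}
Choose $j$ with $v^{(j)}\ne0$. For $i\in[b]$, let $R_i$ be the set of $z\in\zo^s$ with $P_{v^{(j)}}(\xi(i,z))=0$. The polynomial $P_{v^{(j)}}$ is nonzero and $\xi$ is injective, so $\sum_i|R_i|\le n'/m$.

Since $\sigma(v)=0$, the inputs $x$ and $x+v$ use the same evaluation points. Thus
\[
\Phi_{ij}(x)+\Phi_{ij}(x+v)=P_{v^{(j)}}\bigl(\xi(i,\sigma_0(x^{(i)}))\bigr)\;.
\]
So $\Phi(x)=\Phi(x+v)$ forces $\sigma(x)\in R_1\times\dots\times R_b$. By the AM--GM inequality and the choice of $m$, this product has size at most $(n'/(mb))^b\le2^\kappa$.
\end{proof}

\paragraph{The random hash.}
The third map handles sumsets that lie inside one fiber of $\sigma$. Let $N=\lceil n^{0.9}\rceil$.

\begin{lemma}[Hashing within a fiber]\label{lem:hash}
There is an $\ell$-local map $G\colon\zo^n\to\zo^N$ with the following property. If $|A|=|B|=K$, $|A+B|=K^2$, and $\sigma$ is constant on $A+B$, then $|G(A+B)|>K^2/2$.
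\end{lemma}

\begin{proof}
We first choose the supports. Form each of $E_1,\dots,E_N$ from $\ell$ independent uniform samples of $[n]$. A given set of $w$ coordinates is missed by $w$ given supports with probability $(1-w/n)^{\ell w}\le n^{-3w}$. There are at most $n^wN^w\le n^{2w}$ such choices. We can therefore fix the supports so that every set of $w$ coordinates is missed by fewer than $w$ of them. It follows that
\begin{equation}\label{eq:far}
x\ne x',\ \sigma(x)=\sigma(x')\quad\Longrightarrow\quad x|_{E_i}=x'|_{E_i}\text{ for fewer than $w$ indices }i\;.
\end{equation}
Let $G_1,\dots,G_N$ be independent uniformly random Boolean functions of $x|_{E_1},\dots,x|_{E_N}$.

Put $\tau=\lceil n^{0.72}\rceil$ and $M=\lceil5n\tau/N\rceil=O(n^{0.82})$, and note that $2Mw\le N/2$. A \emph{configuration} is a list of $2M$ distinct points $z_1,z_1',\dots,z_M,z_M'$ that have the same value of $\sigma$ and lie in a sumset $A_0+B_0$ with $|A_0|=|B_0|=\tau$. There are at most $2^{2n\tau}\tau^{4M}$ configurations. A configuration \emph{collapses} if $G(z_p)=G(z_p')$ for all $p\in[M]$.

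Fix a configuration. Call a pair $(p,i)$ \emph{private} if $z_p$ differs on $E_i$ from each of the other $2M-1$ points. By~\eqref{eq:far}, every $p$ belongs to at least $N-2Mw\ge N/2$ private pairs. The bits $G_i(z_p)$, over all private pairs $(p,i)$, are distinct entries of the random truth tables. None of these entries is used to evaluate $G$ at a point $z'_q$. After conditioning on all the other entries, the configuration therefore collapses with probability at most $2^{-MN/2}$. We have
\[
MN/2\ge2n\tau+MN/10>2n\tau+4M\log\tau\;.
\]
By the union bound, we can fix $G$ so that no configuration collapses.

Now let $A,B$ be as in the statement, and suppose that $|G(A+B)|\le K^2/2$. Pairing up points within each fiber of $G$ gives at least $K^2/4$ disjoint pairs $\{z,z'\}\subseteq A+B$ with $G(z)=G(z')$. Choose $\tau$-element subsets $A_0\subseteq A$ and $B_0\subseteq B$ uniformly and independently. Each pair involves at most two elements of $A$ and two of $B$. So it lies in $A_0+B_0$ with probability at least $(\tau(\tau-1)/K^2)^2\ge\tau^4/(4K^4)$. The expected number of pairs in $A_0+B_0$ is then at least
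\[
\frac{\tau^4}{16K^2}=\Omega(n^{0.88})>M\;.
\]
Some choice of $A_0,B_0$ thus yields a collapsing configuration, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $L(x)=(\sigma(x),\Phi(x),G(x))$.

\begin{lemma}[Small sumsets with large image]\label{lem:witness}
Whenever $|A|,|B|\ge2^k$, there are $K$-element subsets $A'\subseteq A$ and $B'\subseteq B$ with $|L(A'+B')|>K^2/2$.
\end{lemma}

\begin{proof}
We have $2^k=n^72^\kappa\ge K^62^\kappa$. So $A$ has either a subset of size at least $K^32^\kappa$ on which $\sigma$ is injective, or a subset of size at least $K^3$ on which $\sigma$ is constant. Replace $A$ by such a subset, and do the same for $B$. Up to symmetry there are three cases.

\emph{Case 1: $\sigma$ is injective on both sets.}
Apply Claim~\ref{claim:greedy} to $\sigma(A)$ and $\sigma(B)$, and take preimages in $A$ and $B$. By linearity, the resulting sets satisfy $|\sigma(A'+B')|=K^2$.

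\emph{Case 2: $\sigma$ is injective on $A$ and constant on $B$.}
Let $B'$ be any $K$-element subset of $B$. For distinct $y,y'\in B'$, apply Lemma~\ref{lem:finger} with $v=y+y'$. The map $a\mapsto\sigma(a+y)$ is injective on $A$, so at most $2^\kappa$ elements $a\in A$ satisfy $\Phi(a+y)=\Phi(a+y')$. Discard these elements for all pairs $y,y'$. At least $(K^3-K^2)2^\kappa\ge K$ elements remain, and we let $A'$ consist of $K$ of them.

For $a\in A'$ and $y\in B'$, the value $\sigma(a+y)$ determines $a$. Given $a$, the value $\Phi(a+y)$ determines $y$. Hence $|L(A'+B')|=K^2$.

\emph{Case 3: $\sigma$ is constant on both sets.}
Claim~\ref{claim:greedy} gives $A',B'$ with $|A'+B'|=K^2$. The map $\sigma$ is constant on $A'+B'$, so Lemma~\ref{lem:hash} gives $|G(A'+B')|>K^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The map $L$ is $\ell$-local. Using $bn'\le n+b$ and $b\le4n/\ell$, its output length is
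\[
d=bs+b^2m+N\le n\,2^{-\kappa/b}+N+O(b^2s)\le n\,2^{-\kappa\ell/(4n)}+2n^{0.9}\;,
\]
since $b^2s=O(n^{0.15}\log^2n)$.

Choose $h\colon\zo^d\to\zo$ uniformly at random. If $|L(A'+B')|>K^2/2$, then $h\circ L$ is constant on $A'+B'$ with probability at most $2^{1-K^2/2}=2^{1-12.5n^2}$. There are at most $2^{2nK}=2^{10n^2}$ pairs of $K$-element sets. So some $h$ makes $h\circ L$ non-constant on all these sumsets. By Lemma~\ref{lem:witness}, this $h\circ L$ is an $(n,k)$ sumset disperser.
\end{proof}

\section{Multi-output oblivious local decision trees}\label{sec:multi}

We first define the hard function. Fix disjoint sets $J_1,\dots,J_t\subseteq[n]$, each of size $g=\lfloor n/t\rfloor$, so that $tg\ge n-t$. Let $\addr(x)\in\zo^t$ list the parities of $x$ on these sets. Put $m=\lceil n/2^t\rceil$, pad $x$ with zeros to length $m2^t$, and cut it into $m$-bit words $W_v(x)$ indexed by $v\in\zo^t$. Define
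\[
\Sel_t(x)=W_{\addr(x)}(x)\;.
\]

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $I$ contain one element of each $J_j$. Then $\addr$ maps $V_I$ bijectively onto $\zo^t$. If $\addr(x)=0$ and $u\in V_I$, then
\[
\Sel_t(x+u)=W_{\addr(u)}(x)+W_{\addr(u)}(u)\;.
\]
So the $I$-table of $\Sel_t$ at such an $x$ reveals every word of $x$. There are $2^{n-t}$ inputs with $\addr(x)=0$, and hence at least $2^{n-t}$ different tables.

Consider an oblivious tree for $\Sel_t$ whose queries have supports $E_1,\dots,E_d$. Lemma~\ref{lem:tables} gives $n-t\le\sum_i2^{|E_i\cap I|}$ for every such $I$. Choose the elements of $I$ uniformly and independently. By the AM--GM inequality,
\[
\E_I2^{|E_i\cap I|}=\prod_{j=1}^t\Bigl(1+\frac{|E_i\cap J_j|}{g}\Bigr)\le\Bigl(1+\frac{\ell}{n-t}\Bigr)^t\;.
\]
Summing over $i$ proves the lower bound on $d$.

For the first item, take $t=\lceil\log(n/\ell)\rceil$. Then $m\le\ell$ and $t\ell/(n-t)=o(1)$. For the second item, take $t=\lceil\log n\rceil$. Then $m=1$ and
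\[
\Bigl(1+\frac{\ell}{n-t}\Bigr)^t\le\Bigl(\frac{n}{n-t}\Bigr)^t\Bigl(1+\frac\ell n\Bigr)^t=O\bigl(n^{\log(1+\ell/n)}\bigr)\;.\qedhere
\]
\end{proof}

\section{Non-oblivious local decision trees}\label{sec:adaptive}

Identify $\zo^n$ with $\F_{2^n}$ through a polynomial basis, which can be constructed in deterministic polynomial time~\cite{S90}. Our hard function is
\[
\Inv(x)=\Tr(x^{-1})\;,\qquad\text{with }0^{-1}=0\;.
\]
It was recently used for constant-depth circuit lower bounds in~\cite{LZ26b}. The proof of Theorem~\ref{thm:adaptive} rests on three lemmas. The first one groups the queries along a path.

\begin{lemma}[Grouping supports]\label{lem:group}
Let $\ell\le n/2$ and $z,\rho\ge1$. Every list of at most $\rho n/\ell$ subsets of $[n]$, each of size at most $\ell$, can be split into at most $\rho/z+4\log(2\rho)+2$ groups so that each group leaves at least $2^{-4z}n/24$ coordinates uncovered.
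\end{lemma}

\begin{proof}
Put $\lambda=\ell/n$. We form the groups one after another. Let $Q$ be the number of sets not yet assigned. If $Q\le1/(2\lambda)$, these sets cover at most $n/2$ coordinates. They form the last group, which may be empty.

Otherwise, let $I$ be the set of coordinates that lie in at most $1.2\lambda Q$ of these $Q$ sets. Markov's inequality gives $|I|\ge n/6$. Repeat the following step $g=\min\{\lceil Q/5\rceil,\lceil z/\lambda\rceil\}$ times: take an unassigned set $E$ that minimizes $|E\cap I|$, add it to the new group, and delete its elements from $I$. Before each step more than $0.8Q$ sets are unassigned, so $|E\cap I|\le1.5\lambda|I|$. By convexity, $1-1.5\lambda\ge2^{-4\lambda}$ for $0\le\lambda\le1/2$. Since $\lambda g\le z+1/2$, the final set $I$ has size at least
\[
(n/6)\,2^{-4\lambda g}\ge2^{-4z}n/24\;.
\]
It is disjoint from every set of the group.

At most $\rho/z$ groups have $g=\lceil z/\lambda\rceil$. Every other group, except the last, multiplies $Q$ by at most $4/5$. The value of $Q$ starts at $\rho/\lambda$ or less, and it exceeds $1/(2\lambda)$ whenever such a group is formed. So there are at most $\log_{5/4}(2\rho)+1\le4\log(2\rho)+1$ groups of this kind.
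\end{proof}

The second lemma is the Cauchy--Schwarz argument of~\cite{BNS92}, stated for shifts. Write $\Delta_aF(x)=F(x)F(x+a)$.

\begin{lemma}\label{lem:cs}
Let $F,\phi_1,\dots,\phi_r\colon\F_2^n\to[-1,1]$. Let $U_1,\dots,U_r$ be subspaces such that $\phi_j$ is invariant under shifts by $U_j$. Then
\[
\Bigl|\E_xF(x)\prod_{j=1}^r\phi_j(x)\Bigr|^{2^r}\le\E_{a_1\in U_1,\dots,a_r\in U_r}\Bigl|\E_x\Delta_{a_1}\cdots\Delta_{a_r}F(x)\Bigr|\;.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $H=F\phi_1\cdots\phi_{r-1}$. By invariance and Cauchy--Schwarz,
\[
\Bigl|\E_xH(x)\phi_r(x)\Bigr|^2=\Bigl|\E_x\phi_r(x)\E_{a\in U_r}H(x+a)\Bigr|^2\le\E_x\Bigl(\E_{a\in U_r}H(x+a)\Bigr)^2=\E_{a\in U_r}\E_x\Delta_aH(x)\;.
\]
We have $\Delta_aH=\Delta_aF\cdot\prod_{j<r}\Delta_a\phi_j$, and $\Delta_a\phi_j$ is still invariant under $U_j$. Raise both sides to the power $2^{r-1}$, apply Jensen's inequality, and use the induction hypothesis for each $a$.
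\end{proof}

The third lemma bounds the derivatives of the hard function. Estimates of this kind are known~\cite{C08}, and we include a proof.

\begin{lemma}\label{lem:inverse}
Let $F=(-1)^{\Inv}$. If $a_1,\dots,a_r$ are linearly independent over $\F_2$, then
\[
\Bigl|\E_x\Delta_{a_1}\cdots\Delta_{a_r}F(x)\Bigr|\le3\cdot2^{r-n/2}\;.
\]
\end{lemma}

\begin{proof}
Let $U$ be the span of the $a_j$, and let $\pi(X)=\prod_{u\in U}(X+u)$. As $U$ is a subspace, all exponents in $\pi$ are powers of two~\cite[Theorem~3.52]{LN97}. So $\pi$ is an $\F_2$-linear map with kernel $U$, and its formal derivative is the nonzero constant $c=\prod_{u\in U\setminus\{0\}}u$. For $x\notin U$,
\[
\Delta_{a_1}\cdots\Delta_{a_r}F(x)=\psi\Bigl(\sum_{u\in U}\frac1{x+u}\Bigr)=\psi\bigl(c/\pi(x)\bigr)\;.
\]
Let $W$ be the image of $\pi$. Its annihilator $W^\perp$ under the trace form has $2^r$ elements, and
\[
\sum_{x\notin U}\psi\bigl(c/\pi(x)\bigr)=2^r\sum_{y\in W\setminus\{0\}}\psi(c/y)=\sum_{\beta\in W^\perp}\sum_{y\ne0}\psi(c/y+\beta y)\;.
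\]
By Theorem~\ref{thm:weil}, this has absolute value at most $2^{r+1+n/2}$. The points $x\in U$ contribute at most $2^r$ more. Dividing by $2^n$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
All inequalities below hold once $\ell_0$ is large enough. Let $T$ have depth $d\le\rho n/\ell$, where $\rho=(\log^2\ell)/256$, and let $F=(-1)^{\Inv}$.

Fix a leaf. The indicator $\phi$ of the inputs that reach it is a product of at most $d$ Boolean $\ell$-local functions, one for each query on the path. Apply Lemma~\ref{lem:group} to their supports with $z=(\log\ell)/32$. We obtain $r$ groups, where
\[
2^r\le4\ell^{1/8}(2\rho)^4\le\ell^{1/7}\;.
\]
The $j$-th group avoids a set $I_j$ of at least $n\ell^{-1/8}/24\ge\nu$ coordinates, where $\nu=n\ell^{-1/7}$. Hence $\phi=\phi_1\cdots\phi_r$, with each $\phi_j$ invariant under $V_{I_j}$.

Independent uniform vectors $a_j\in V_{I_j}$ are linearly dependent with probability at most $\sum_{j\le r}2^{j-1-\nu}\le2^{r-\nu}$. Since $2(r+2)\le\nu\le n/2$, Lemmas~\ref{lem:cs} and~\ref{lem:inverse} give
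\[
\Bigl|\E_xF(x)\phi(x)\Bigr|^{2^r}\le2^{r-\nu}+3\cdot2^{r-n/2}\le2^{-\nu/2}\;.
\]
Thus $|\E_xF(x)\phi(x)|\le2^{-n\ell^{-2/7}/2}$ for every leaf. The tree has at most $2^d$ leaves and is constant on each of them. Its correlation with $\Inv$ is therefore at most
\[
2^{\,\rho n/\ell-n\ell^{-2/7}/2}\le2^{-n/\sqrt\ell}\;.\qedhere
\]
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

\paragraph{Oblivious decision trees.}
\begin{itemize}
\item Does some explicit Boolean function need depth $n-o(n)$ for all $\ell=o(n)$? This remains open. By Theorem~\ref{thm:tight}, being a sumset disperser for min-entropy $8\log n$ is not enough. By Claim~\ref{claim:formula}, a positive answer would improve Nechiporuk's bound.
\item Theorem~\ref{thm:single-tech} gives $D(n,k,\ell)\ge n-O(k\ell)$, and Theorem~\ref{thm:tight} matches this when $k\ge8\log n$ and $n^{0.95}\le\ell\le n/k$. Is the loss $k\ell$ also necessary for smaller $\ell$?
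\end{itemize}

\paragraph{Non-oblivious decision trees.}
\begin{itemize}
\item The consequences for series-parallel circuits in~\cite{GG26} require depth $\Omega(n)$ for growing $\ell$, and Theorem~\ref{thm:adaptive} is far from that. Our proof loses a factor of two in the exponent for each group of queries, so it can afford only $O(\log\ell)$ groups. Can an explicit function be shown to need depth $\omega((n/\ell)\log^2\ell)$?
\end{itemize}

\end{document}
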